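\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}}
\newcommand{\pf}{\par\medskip\noindent\textbf{Proof.} }
\numberwithin{equation}{section}

\begin{document}

\title{Weyl group degrees and the Hopf algebra structures of exceptional
Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $1$--connected exceptional Lie group with $p$--torsion. We give a
short proof of the theorem of Duan and Zhao that presents $H^*(G;\F_p)$ as an
algebra over the Steenrod algebra in terms of transgressive generators, and we
obtain the coproduct along the way. The proof starts from the degrees of the
Weyl group. All computation with Schubert classes and explicit invariants is
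replaced by one lemma on the $p^{th}$ power of a class on $BT\times_{BG}BT$.

\begin{description}
\item \textsl{Mathematics Subject Classification:} 57T10; 55S10
\item \textsl{Key words and phrases:} Lie groups; flag manifolds; Hopf algebra;
Steenrod algebra
\end{description}
\end{abstract}

\section{Introduction}

Let $G$ be a compact, $1$--connected, simple Lie group of rank $n$, let $T$ be a
maximal torus, and let $p$ be a prime. A minimal set of generators for the
kernel of the characteristic map $H^*(BT;\F_p)\to H^*(G/T;\F_p)$ suspends to $n$
classes $\al_{2s-1}\in H^{2s-1}(G;\F_p)$, called \textsl{$p$--transgressive
generators}. Together with classes $x_{2t}\in H^{2t}(G;\F_p)$ pulled back from
$G/T$, they generate $H^*(G;\F_p)$. For exceptional $G$, Duan and Zhao \cite{DZ}
found the Steenrod operations on these classes by calculating with explicit
generators of the kernel. We prove their theorem without writing down any such
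polynomial, and without assuming any earlier calculation of $H^*(G;\F_p)$ for
these groups.

Write $\delta$ for the Bockstein and $\cP^k$ for the reduced powers; for $p=2$
these mean $Sq^1$ and $Sq^{2k}$. The symbol $\Lambda$ denotes an exterior
algebra, and $\Delta$ the vector space with the square--free monomials as a
basis. We use one convention in both theorems below. \textsl{The value of an
operation on $\al_i$ is asserted for every $G$ whose presentation contains
$\al_i$. In that value, generators absent from the presentation are read as
zero.}

\head{Theorem 1} (\cite[Theorem 1]{DZ})\textbf{.} \textsl{Suppose that $G$ is
exceptional and that $H^*(G;\mathbb Z)$ has $p$--torsion. There are
$p$--transgressive generators $\al_i$ and classes $x_j$ from $G/T$ for which the
following presentations and formulae hold. All unlisted values of $\delta$ and
of $\cP^k$, $k\ge1$, on the $\al_i$ are zero.}

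\medskip\noindent(1.1) \textsl{For $p=2$:}
\begin{align*}
H^*(G_2;\F_2)&=\F_2[x_6]/\langle x_6^2\rangle\ot\Delta(\al_3,\al_5),\\
H^*(F_4;\F_2)&=\F_2[x_6]/\langle x_6^2\rangle\ot
 \Delta(\al_3,\al_5,\al_{15},\al_{23}),\\
H^*(E_6;\F_2)&=\F_2[x_6]/\langle x_6^2\rangle\ot
 \Delta(\al_3,\al_5,\al_9,\al_{15},\al_{17},\al_{23}),\\
H^*(E_7;\F_2)&=\tfrac{\F_2[x_6,x_{10},x_{18}]}
 {\langle x_6^2,x_{10}^2,x_{18}^2\rangle}\ot
 \Delta(\al_3,\al_5,\al_9,\al_{15},\al_{17},\al_{23},\al_{27}),\\
H^*(E_8;\F_2)&=\tfrac{\F_2[x_6,x_{10},x_{18},x_{30}]}
 {\langle x_6^8,x_{10}^4,x_{18}^2,x_{30}^2\rangle}\ot
 \Delta(\al_3,\al_5,\al_9,\al_{15},\al_{17},\al_{23},\al_{27},\al_{29});
\end{align*}
\begin{gather*}
\delta\al_5=x_6,\quad \delta\al_9=x_{10},\quad \delta\al_{17}=x_{18},\quad
\delta\al_{15}=x_6x_{10},\\
\delta\al_{23}=x_6x_{18}+x_6^4,\quad \delta\al_{27}=x_{10}x_{18},\quad
\delta\al_{29}=x_{30}+x_6^2x_{18};\\
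\cP^1\al_3=\al_5,\quad \cP^2\al_5=\al_9,\quad
\cP^4\al_9=\cP^1\al_{15}=\al_{17},\quad \cP^4\al_{15}=\al_{23},\\
\cP^6\al_{15}=\cP^2\al_{23}=\al_{27},\quad
\cP^7\al_{15}=\cP^3\al_{23}=\cP^1\al_{27}=\al_{29}.
\end{gather*}

\noindent(1.2) \textsl{For $p=3$:}
\begin{align*}
H^*(F_4;\F_3)&=\F_3[x_8]/\langle x_8^3\rangle\ot
 \Lambda(\al_3,\al_7,\al_{11},\al_{15}),\\
H^*(E_6;\F_3)&=\F_3[x_8]/\langle x_8^3\rangle\ot
 \Lambda(\al_3,\al_7,\al_9,\al_{11},\al_{15},\al_{17}),\\
H^*(E_7;\F_3)&=\F_3[x_8]/\langle x_8^3\rangle\ot
 \Lambda(\al_3,\al_7,\al_{11},\al_{15},\al_{19},\al_{27},\al_{35}),\\
H^*(E_8;\F_3)&=\tfrac{\F_3[x_8,x_{20}]}{\langle x_8^3,x_{20}^3\rangle}\ot
 \Lambda(\al_3,\al_7,\al_{15},\al_{19},\al_{27},\al_{35},\al_{39},\al_{47});
\end{align*}
\begin{gather*}
\delta\al_7=-x_8,\quad \delta\al_{15}=-x_8^2,\quad \delta\al_{19}=x_{20},\quad
\delta\al_{27}=-x_8x_{20},\\
\delta\al_{35}=x_8^2x_{20},\quad \delta\al_{39}=x_{20}^2,\quad
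\delta\al_{47}=x_8x_{20}^2;\\
\cP^1\al_3=\al_7,\quad \cP^1\al_{11}=\al_{15},\quad
\cP^1\al_{15}=\cP^3\al_7=\al_{19},\quad \cP^2\al_{11}=-\al_{19},\\
\cP^3\al_{15}=\al_{27},\quad \cP^1\al_{35}=\cP^3\al_{27}=\al_{39},\quad
\cP^6\al_{15}=-\al_{39},\quad \cP^3\al_{35}=\al_{47}.
\end{gather*}

\noindent(1.3) \textsl{For $p=5$:}
\begin{gather*}
H^*(E_8;\F_5)=\F_5[x_{12}]/\langle x_{12}^5\rangle\ot
\Lambda(\al_3,\al_{11},\al_{15},\al_{23},\al_{27},\al_{35},\al_{39},\al_{47});\\
\delta\al_{11}=-x_{12},\quad \delta\al_{23}=-x_{12}^2,\quad
\delta\al_{35}=x_{12}^3,\quad \delta\al_{47}=2x_{12}^4;\\
\cP^1\al_i=\al_{i+8}\quad(i=3,15,27,39).
\end{gather*}

\head{Remark 1.1.} The values of $\cP^6$ and $\cP^7$ are left implicit in
\cite{DZ}; they follow from the others by Adem relations. The lists determine
the action on the $x_j$ by (4.1) below. For $p=2$ they also determine the
squares, since $\al_{2s-1}^2=\delta\cP^{s-1}\al_{2s-1}$. We shall see that each
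$\al_i$ is unique up to a non--zero scalar. Our $\al_i$ are therefore those of
\cite{DZ} when $p=2$. For odd $p$ we fix the scalars in the course of the proof,
rather than by a choice of polynomials.\hfill$\square$

\bigskip

Let $\mu$ be the multiplication of $G$, and let
$\phi(a)=\mu^*a-a\ot1-1\ot a$ be the reduced coproduct. It commutes with the
Steenrod operations, so the next result determines it completely.

\head{Theorem 2.} \textsl{The generators in Theorem 1 can be chosen so that
$\phi(\al_3)=0$ and}

\medskip\noindent(1.4) \textsl{for $p=2$:}
\[\phi(\al_{15})=x_6\ot\al_9+x_{10}\ot\al_5+x_6^2\ot\al_3;\]
(1.5) \textsl{for $p=3$:}
\begin{gather*}
\phi(\al_9)=0,\qquad \phi(\al_{17})=x_8\ot\al_9,\\
\phi(\al_{11})=-x_8\ot\al_3,\qquad \phi(\al_{15})=-x_8\ot\al_7,\\
\phi(\al_{35})=x_8\ot\al_{27}+x_8^2\ot\al_{19}+x_8x_{20}\ot\al_7
 -x_{20}\ot\al_{15};
\end{gather*}
(1.6) \textsl{for $p=5$:}
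\begin{gather*}
\phi(\al_{15})=2x_{12}\ot\al_3,\qquad
\phi(\al_{27})=2x_{12}\ot\al_{15}+2x_{12}^2\ot\al_3,\\
\phi(\al_{39})=3x_{12}\ot\al_{27}+3x_{12}^2\ot\al_{15}+2x_{12}^3\ot\al_3 .
\end{gather*}

This is \cite[Theorem 2]{DZ} with one correction. The class
$\al_{17}\in H^*(E_6;\F_3)$ is listed as primitive in the arXiv text, and we
show in \S4.4 that it is not (compare \cite{KM2}).

The algebras in Theorem 1 were first found one group and one prime at a time,
notably by Borel \cite{B2}, Araki \cite{Ar} and Araki--Shikata \cite{AS}.
Operations and coproducts were then studied by Thomas \cite{Th}, Toda,
Kono--Mimura \cite{KM1,KM2} and Kono \cite{Ko1,Ko2}. That approach draws on the
cohomology of particular homogeneous spaces and of $3$--connective covers; see
\cite{MT}. Kac \cite{K} described $H^*(G;\F_p)$ uniformly through the kernel of
the characteristic map, and Ishitoya, Kono and Toda \cite{IKT} found the general
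shape of the coproduct of a transgressive class. Duan and Zhao made this
description effective. Their proof needs Schubert presentations of the five
flag manifolds, explicit polynomials of degree up to $24$, mod $p$ Wu formulae,
ideal membership calculations, and a second system of generators for the
Bocksteins.

None of these is needed here. Besides textbook material we quote two general
results: the Ferrand--Vasconcelos criterion for regular sequences, and Kane's
description of the even indecomposables of a finite $H$--space whose loop space
is torsion free. About the exceptional groups we use only the degrees of their
Weyl groups and the standard inclusions (3.3).

The main step is Lemma 3.4, which turns the vanishing of the $p^{th}$ power of
the lowest even generator into Bocksteins, reduced powers and coproducts. It
appears to be new in this form. The principle that such a truncation forces
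non--primitive generators is familiar from the work of Browder, Zabrodsky
\cite{Z} and Kane \cite{Ka2} on $H$--spaces. In that setting Kono, Lin and
Nishimura \cite{KLN} recovered $H^*(E_7;\F_3)$ from the rational type and the
presence of torsion. Among our preliminaries, Lemmas 2.1 i), 3.1 and the
replacement rule in Lemma 3.2 are in substance in \cite{K,IKT}, as is the
inclusion $\phi(\cT)\subset A\ot\cT$ of Lemma 2.2. The use of the conormal
module follows \cite{K}, and Lemma 3.3 is an algebraic version of the projective
plane argument of \cite{Th}. We include proofs of all of them.

In \S2 we study the characteristic map by means of $BT\times_{BG}BT$. In \S3 we
reduce the degrees of the generators to a few possibilities and state the main
lemma. The two theorems are deduced in \S4, and the main lemma is proved in \S5.

\section{The characteristic map and $BT\times_{BG}BT$}

Coefficients are in $\F_p$ unless otherwise stated, and elements are
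homogeneous. Let $E\to BG$ be the universal bundle, with $G$ acting on the left,
and identify $G$ with a fibre. Then $BT=T\backslash E$ contains the flag
manifold $F=T\backslash G\cong G/T$. With $\psi:F\to BT$ the inclusion and
$\chi:G\to F$ the projection, put
\begin{gather*}
S=H^*(BT)=\F_p[\omega_1,\dots,\omega_n],\qquad M=H^*(F),\\
I=\ker\psi^*,\qquad R=\operatorname{Im}\psi^*=S/I,\qquad
A=\operatorname{Im}\chi^* .
\end{gather*}
The integral cohomology of $F$ is torsion free and lies in even degrees. In
particular $\delta A=0$.

Let $X=BT\times_{BG}BT$ and $\Gamma=H^*(X)$. Both projections $X\to BT$ are
bundles with fibre $F$, so the integral cohomology of $X$ is also torsion free
and even. Denote the induced maps by $\pi_1,\pi_2:S\to\Gamma$ and put
$D=\pi_1-\pi_2$. We let $S$ act on $\Gamma$ from the left through $\pi_1$ and
from the right through $\pi_2$.

The preimage of $F$ under either projection is $F\times F$. Let $J$ be the
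kernel of the restriction $\Gamma\to H^*(F\times F)=M\ot M$. By the
Leray--Hirsch theorem, $\Gamma$ is free over $S$ on each side, it restricts onto
the cohomology of $F\times *$ and of $*\times F$, and
\begin{equation}
\Gamma\ot_SM=M\ot M,\qquad \Gamma\ot_SI=J=I\ot_S\Gamma .
\end{equation}
Restriction to $*\times F$ identifies $\Gamma/\pi_1(S^+)\Gamma$ with $M$.
Reducing (2.1) modulo $\pi_1(S^+)$ therefore gives
\begin{equation}
\begin{gathered}
M\ot_SM\cong(M/S^+M)\ot M,\\
M\ot_SI\cong J/\pi_1(S^+)J\cong(I/S^+I)\ot M .
\end{gathered}
\end{equation}

\head{Lemma 2.1.} \textsl{i) The $R$--module $M$ is free, and $I$ is generated
by a regular sequence of length $n$.}

\textsl{ii) If $\theta\in S^+I$ and $D\theta=0$, then $\theta\in I^2$.}

\textsl{iii) If $m\in S^+M$ and $m\ot1-1\ot m$ is the restriction of a class in
$\Gamma$, then $m\in R$.}

\pf Let $N$ be $M$ or $I$, and let $\{e_i\}$ be a minimal set of generators of
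the $S$--module $N$. By (2.2) the $M$--module $M\ot_SN$ is free. The $1\ot e_i$
generate it minimally, so they are a basis. Hence $1\ot\sum f_ie_i=0$ if and
only if all $f_i\in I$. This shows that $N/IN$ is free over $R$ and embeds in
$M\ot_SN$.

Thus $M$ and $I/I^2$ are free over $R$. The Ferrand--Vasconcelos theorem
\cite{V} says that a proper homogeneous ideal $I$ of a polynomial ring $S$ is
generated by a regular sequence if $I/I^2$ is free over $S/I$. The length is $n$
because $R$ is finite. This proves i).

In ii) we have $\pi_2\theta=\pi_1\theta\in\pi_1(S^+)J$. So $1\ot\theta=0$ in
$M\ot_SI$, and $\theta\in I^2$.

In iii) the given class restricts to $-m$ on $*\times F$. Since $m\in S^+M$, the
first isomorphism in (2.2) sends $-m\ot1$ to $-1\ot m$. Hence $m\ot1=1\ot m$ in
$M\ot_RM$. Expanding $m$ in an $R$--basis that contains $1$ shows that
$m\in R$.\hfill$\square$

\bigskip

By evenness, $I=H^{even}(BT,F)$ and $J=H^{even}(X,F\times F)$. Consider the
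projection $(E,G)\to(BT,F)$ and the map
\[
q:(G\times E,\,G\times G)\to(X,\,F\times F),\qquad q(g,e)=(Tge,\,Te).
\]
Pulling back along them and inverting the coboundary maps, we obtain the
\textsl{suspensions}
\[
\sigma:I\to H^+(G),\qquad
\Sigma:J\to H^*(G\times G)/(H^*(G)\ot1)=H^*(G)\ot H^+(G).
\]
They lower degrees by one and commute with the $\cP^k$. Since $E$ is
contractible, $\sigma(S^+I)=0$. Put $\cT=\sigma(I)$. The $p$--transgressive
generators are the images under $\sigma$ of a minimal set of generators of $I$
(compare \cite[(3.8)]{DZ}). Both $A$ and $\cT$ are stable under the $\cP^k$.
They do not depend on $T$, since inner automorphisms act trivially on $H^*(G)$,
and they are natural for restriction to subgroups.

\head{Lemma 2.2.} \textsl{i) We have $\Sigma(J)\subset A\ot\cT$ and
$\Sigma(J^2)=0$, and $\Sigma(D\theta)=\phi(\sigma\theta)$ for $\theta\in I$. In
particular $\phi(\cT)\subset A\ot\cT$.}

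\textsl{ii) If an integral lift of $\eta\in J$ restricts to $pz$ on $F\times F$,
then $\delta\Sigma\eta=\pm q^*z$ modulo $H^*(G)\ot1$. Moreover
$\delta\cT\subset A$.}

\pf For $\gamma\in\Gamma$ let $\bar\gamma\in H^*(G\times E)=H^*(G)$ be its
pull--back under $q$. This is $\chi^*$ of the restriction of $\gamma$ to
$F\times*$. So $\bar\gamma\in A$, and $\bar\gamma=0$ if $\gamma\in J$. The two
components of $q$ come from the action and the projection $G\times E\to E$. By
naturality, for $\eta\in J$ and $\theta\in I$,
\[
\Sigma(\gamma\eta)=(\bar\gamma\ot1)\Sigma\eta,\quad
\Sigma(\pi_1\theta)=\mu^*\sigma\theta-\sigma\theta\ot1,\quad
\Sigma(\pi_2\theta)=1\ot\sigma\theta .
\]
As $J=\Gamma\pi_2(I)$, this gives i).

Represent the lift in ii) by a cocycle $c$ whose restriction is $p$ times a
cocycle for $z$. Extend the latter to a cochain $z'$ on $X$. Then $c-pz'$ is a
relative integral cochain lifting $\eta$. So the Bockstein of $\eta$ in
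$H^*(X,F\times F)$ is, up to sign, the coboundary of $z$. Pulling back along $q$
gives the formula. The same argument for the pair $(BT,F)$ shows that
$\delta\sigma\theta\in\operatorname{Im}\chi^*$.\hfill$\square$

\section{$H^*(G;\F_p)$ and the degrees of the Weyl group}

Let $r(G,p)$ be the list of the numbers $s$, with multiplicities, for which a
minimal set of generators of $I$ has a member $\theta_s$ of degree $2s$.

\head{Lemma 3.1.} \textsl{The square--free monomials in the $\sigma\theta_s$,
$s\in r(G,p)$, are a basis of $H^*(G)$ over $A$. Moreover $\ker\chi^*=S^+M$ and
$\ker\sigma=S^+I$.}

\pf In the Serre spectral sequence of $T\to G\to F$, the second page is the
Koszul complex $M\ot\Lambda(\tau_1,\dots,\tau_n)$ with $d_2\tau_j=\omega_j$.
Write $\theta_s=\sum f_{sj}\omega_j$. As the $\theta_s$ form a regular sequence,
the Koszul homology of $R$ is the exterior algebra on the cycles
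$\kappa_s=\sum f_{sj}\ot\tau_j$. As $M$ is free over $R$, the third page is
$(M/S^+M)\ot\Lambda(\kappa_s)$. It is generated by rows $0$ and $1$, so there
are no further differentials.

It remains to see that $\kappa_s$ represents $\sigma\theta_s$. Choose cocycles
for $f_{sj}$ and $\omega_j$, cochains $\tau_j$ on $E$ with coboundaries
$\omega_j$, and a cochain $c$ on $F$ with coboundary $\sum f_{sj}\omega_j$. Then
$\sigma\theta_s$ is the class of $\sum f_{sj}\tau_j-\chi^*c$ on $G$, whose
leading term is $\kappa_s$.\hfill$\square$

\bigskip

We now quote Kane \cite[Theorem 1.1]{Ka1}. If $Y$ is a $1$--connected finite
$H$--space and $H_*(\Omega Y;\mathbb Z)$ has no $p$--torsion, then the
indecomposables satisfy
\begin{equation}
QH^{even}(Y)=\sum_m\delta\cP^m\,QH^{2m+1}(Y).
\end{equation}
This applies to $G$, because $H_*(\Omega G;\mathbb Z)$ is torsion free by Bott
\cite{Bo}.

\head{Lemma 3.2.} \textsl{i) The classes $\delta\cP^{s-1}\sigma\theta_s$,
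$s\in r(G,p)$, generate $A$, and $A$ is a Hopf subalgebra of $H^*(G)$.}

\textsl{ii) As an algebra, $A$ is a tensor product of truncated polynomial
algebras on generators of degrees $2t_j$, whose heights $k_j>1$ are powers of
$p$. The list $e(G,p)$ of the $t_j$ is contained, with multiplicities, in
$\{p(s-1)+1\mid s\in r(G,p)\}$.}

\textsl{iii) The list $r(G,p)$ arises from the degrees $d_1,\dots,d_n$ of the
Weyl group by the replacements $k_jt_j\to t_j$.}

\pf The square of $\sigma\theta_s$ is zero for odd $p$. For $p=2$ it is
$\delta\cP^{s-1}\sigma\theta_s$, which lies in $A$. By Lemma 3.1, therefore,
$QH^{odd}(G)=\cT$, and $QH^{even}(G)$ is the quotient of $QA$ by these squares.
Now (3.1) gives the generators of $A$. They lie in $\delta\cT$, and
$\phi(\delta\cT)\subset A\ot\delta\cT\subset A\ot A$ by Lemma 2.2. This proves
i), and ii) follows from Borel's structure theorem for Hopf algebras \cite{B1}.

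With $u$ of degree $2$, the Poincar\'e series of $M$ and $R$ are
$(1-u)^{-n}\prod(1-u^{d_i})$ and $(1-u)^{-n}\prod(1-u^s)$. Since $M\cong A\ot R$
additively,
\[
\prod_i(1-u^{d_i})\prod_j(1-u^{t_j})
=\prod_{s\in r(G,p)}(1-u^s)\prod_j(1-u^{k_jt_j}).
\]
The two sides have the same list of exponents. No $t_j$ is divisible by $p$,
while every $k_jt_j$ is, so iii) follows.\hfill$\square$

\bigskip

From now on $G$ is exceptional. The degrees of the Weyl groups are
\begin{center}
\begin{tabular}{ll|ll}\hline
$G_2$&$2,6$&$E_7$&$2,6,8,10,12,14,18$\\
$F_4$&$2,6,8,12$&$E_8$&$2,8,12,14,18,20,24,30$\\
$E_6$&$2,5,6,8,9,12$&&\\\hline
\end{tabular}
\end{center}
A replacement $p^at\to t$ requires $t>1$ and $t\equiv1\bmod p$. The even members
of $r(G,2)$ are among the $d_i$, so $2$ occurs once in $r(G,2)$ and $4$ does not
occur. By Lemma 3.2 ii), $3$ occurs at most once in $e(G,2)$ and $7$ does not
occur. The only possible replacements are thus
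\begin{equation}
\begin{array}{ll}
p=2:&\text{one of }6,12,24\to3;\quad 10\text{ or }20\to5;\quad
 18\to9;\quad 30\to15;\\
p=3:&12\to4;\quad 30\to10;\\
p=5:&30\to6 .
\end{array}
\end{equation}
In every case $r(G,p)$ has no repetitions, so \textsl{$\dim\cT^i\le1$ for all
$i$}. Outside the ten pairs $(G,p)$ in (1.1)--(1.3) no replacement is possible.
There $\dim H^*(G)=2^n$, so there is no $p$--torsion. We consider only the ten
pairs.

We shall use the standard inclusions (see \cite{Ad,Y})
\begin{equation}
\begin{gathered}
SU(3)\subset G_2\subset F_4\subset E_6\subset E_7\subset E_8,\qquad
SU(6)\subset E_6,\\
SU(4)\subset Spin(9)\subset F_4,\qquad Spin(9)\subset Spin(11)\subset E_7,
\end{gathered}
\end{equation}
where the two embeddings of $Spin(9)$ in $E_7$ agree. All have Dynkin index one,
that is, they induce isomorphisms on $H^3(\,\cdot\,;\mathbb Z)=\mathbb Z$. Fix a
generator $\al_3$ of $H^3(E_8)$ and restrict it to the subgroups. It is the
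suspension of a class in $H^4(BG)$, so we may take $\al_3=\sigma\theta_2$ with
$D\theta_2=0$.

In $H^*(SU(m))=\Lambda(z_3,z_5,\dots,z_{2m-1})$ one has the classical formula
\begin{equation}
\cP^kz_{2s-1}=\tbinom{s-1}{k}z_{2s-1+2k(p-1)} .
\end{equation}
For odd $p$ it also holds in $H^*(Spin(2m+1))=\Lambda(z_3,z_7,\dots,z_{4m-1})$.
For each of the ten pairs, restriction to $SU(p+1)$ shows that
$\cP^1\al_3\ne0$. Hence $p+1\in r(G,p)$. As $p+1$ is not among the $d_i$,
\textsl{a replacement ending in $p+1$ does occur}. By Lemma 3.2,
\begin{equation}
A^+\text{ is spanned in degrees }\le4p\text{ by }\delta\cP^1\al_3\ne0 .
\end{equation}

Two lemmas will decide the other replacements and the operations. Since $I$ is
generated by a regular sequence, $\sigma$ identifies $I^2/S^+I^2$ with the
symmetric square $\Sym^2\cT$ of the vector space $\cT$.

\head{Lemma 3.3.} \textsl{Let $p=2$, and let $\theta\in I$ have degree $2s$ with
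$s$ odd. If $D\theta=0$ and $\cP^{s-1}\sigma\theta=0$, then
$\sigma\theta\in\cP^1\cT$.}

\pf By Lemmas 3.1 and 2.1 ii), $\cP^{s-1}\theta\in I^2$. Since $\cP^1$ is a
derivation of $S$, we get $\theta^2=\cP^1\cP^{s-1}\theta\in I\cdot\cP^1I$. So
the image of $\sigma\theta$ in the polynomial ring $\Sym(\cT/\cP^1\cT)$ has
square zero, and is therefore zero.\hfill$\square$

\head{Lemma 3.4.} \textsl{Let $x$ span $A^{2p+2}$, and suppose that
$A^{2p(p+1)}=0$. There is an element $\rho\in A\ot\cT$ of degree $2p(p+1)-1$
such that}
\begin{quote}
\textsl{i) $\delta\rho=-\sum_{j=1}^{p-1}\frac1p\binom pj\,x^{p-j}\ot x^j$;}

\textsl{ii) $\cP^p\rho\in\phi(\cT)$;}

\textsl{iii) if $\cP^px=0$, then $\rho\in\cP^1(A\ot\cT)$.}
\end{quote}

\noindent The proof is given in \S5.

\section{Proofs of Theorems 1 and 2}

By Lemmas 3.1 and 3.2 the presentations follow once we have decided which
replacements in (3.2) occur, named a non--zero class in each $\cT^{2s-1}$ with
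$s\in r(G,p)$, and named generators of $A$ of the right heights. The height of a
generator of degree $2t$ is automatic when $\dim A^{2t}=1$. This will cover all
generators except $x_{18}$ and $x_{30}$ in $E_8$.

Write $\cP=\sum_{k\ge0}\cP^k$. Since $\delta A=0$, on $A\ot\cT$ we have
$\cP(a\ot\al)=\cP a\ot\cP\al$ and $\delta(a\ot\al)=a\ot\delta\al$. For all
primes there is the Adem relation
\begin{equation}
\cP^k\delta=\cP^1\delta\cP^{k-1}-(k-1)\delta\cP^k .
\end{equation}
In particular
\begin{equation}
\delta\cP^k\al=\cP^k\delta\al\quad\text{if }p\mid k\text{ and }\cP^{k-1}\al=0 .
\end{equation}

\head{4.1. The case $p=5$.} The replacement $30\to6$ occurs, which gives the
presentation in (1.3). Put $\al_{11}=\cP^1\al_3$ and $x=x_{12}=-\delta\al_{11}$.
We have $A^{60}=0$, $\cP^5x=0$ and $\cP^1A=0$ for degree reasons. Lemma 3.4
gives
\[
\rho=\sum_{j=1}^4x^{5-j}\ot a_j,\qquad a_j\in\cT^{12j-1}.
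\]
By i), $\delta a_j$ is a non--zero multiple of $x^j$. By iii), $a_j\in\cP^1\cT$.
So we can choose $\al_{23},\al_{35},\al_{47}$ with Bocksteins $-x^2,x^3,2x^4$,
and then $\al_{15},\al_{27},\al_{39}$ with $\cP^1\al_i=\al_{i+8}$. The other
values of $\delta$ and $\cP^{5^i}$ on the generators of $\cT$ lie in zero groups
of $A$ or $\cT$. Since the $\cP^{5^i}$ generate the reduced powers, (1.3)
follows.

Let $U$ be the span of $\al_3,\al_{15},\al_{27},\al_{39}$. Counting degrees
modulo $12$ gives $\phi(U)\subset A\ot U$. The operation $\delta\cP^1$ takes the
four basis elements to $-x,-x^2,x^3,2x^4$, and
$(1\ot\delta\cP^1)\phi=\phi\,\delta\cP^1$ on $U$. As $x$ is primitive, (1.6) is
read off from the binomial theorem.

\head{4.2. The case $p=3$.} The replacement $12\to4$ occurs, and only
$30\to10$ in $E_8$ is undecided. Either way $A^{12}=A^{24}=0$, so $\cP^1A=0$.
Put $\al_7=\cP^1\al_3$ and $x_8=-\delta\al_7$. By Lemma 3.4 i),
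\begin{equation}
\rho=x_8\ot\al_{15}+x_8^2\ot\al_7+w\ot\al_3
\end{equation}
for some $w\in A^{20}$ and some $\al_{15}\in\cT$ with $\delta\al_{15}=-x_8^2$.
This last equation characterizes $\al_{15}$, so $\al_{15}$ is compatible with
the restrictions from $E_8$ down to $F_4$. Its coproduct is a multiple of
$x_8\ot\al_7$, and $\delta\phi=\phi\delta$ gives $\phi(\al_{15})=-x_8\ot\al_7$.

\medskip\noindent\textsl{Step 1: $\al_{11}$ and $x_{20}$.} If $\cP^3x_8=0$, then
$\al_{15}\in\cP^1\cT^{11}$ by Lemma 3.4 iii). In $F_4,E_6,E_7$ we have
$A^{20}=0$, so we can define $\al_{11}$ by $\cP^1\al_{11}=\al_{15}$. Its
coproduct is a multiple of $x_8\ot\al_3$, and applying $\cP^1$ gives
$\phi(\al_{11})=-x_8\ot\al_3$.

In $E_8$ we have $\cT^{11}=0$, so $x_{20}:=-\cP^3x_8$ cannot vanish. Hence
$30\to10$ occurs, and all the degrees in (1.2) are established. The primitives
of $A$ are spanned by $x_8$ and $x_{20}$, so
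\begin{equation}
\cP x_8=x_8-x_{20},\qquad \cP x_{20}=x_{20}.
\end{equation}

\noindent\textsl{Step 2: the other generators for $E_8$.} Put
$\al_{19}=\cP^3\al_7$, $\al_{27}=\cP^3\al_{15}$ and $\al_{39}=\cP^3\al_{27}$.
The operation $\cP^1$ kills these classes and $\al_7$, and $\cP^3$ kills
$\al_{19}$, because the target groups of $\cT$ are zero. Thus
$\cP^2=-\cP^1\cP^1$ vanishes on $\cT$. Applying $\cP^3$ to $\phi(\al_{15})$
twice gives
\begin{equation}
\phi(\al_{27})=x_{20}\ot\al_7-x_8\ot\al_{19},\qquad
\phi(\al_{39})=-x_{20}\ot\al_{19}.
\end{equation}
By Lemma 3.4 ii), (4.3) and (4.4), there is a class $\al_{35}\in\cT$ with
\begin{equation}
\phi(\al_{35})=\cP^3\rho=x_8\ot\al_{27}-x_{20}\ot\al_{15}+x_8^2\ot\al_{19}
+x_8x_{20}\ot\al_7 .
\end{equation}
Put $\al_{47}=\cP^3\al_{35}$. From (4.2) and (4.4) we obtain in turn
\[
\delta\al_{19}=x_{20},\qquad \delta\al_{27}=-x_8x_{20},\qquad
\delta\al_{39}=x_{20}^2 .
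\]
The class $\delta\al_{35}\in A^{36}$ is a multiple of $x_8^2x_{20}$. By (4.6)
its coproduct contains $x_8^2\ot x_{20}$ with coefficient $1$. So
$\delta\al_{35}=x_8^2x_{20}$, and (4.2) gives $\delta\al_{47}=x_8x_{20}^2$. In
particular all these classes are non--zero.

\medskip\noindent\textsl{Step 3: the operation $\cP^1$.} The groups
$Spin(9)\subset F_4$ share a maximal torus, and the ideal $I$ of $F_4$ is
contained in that of $Spin(9)$. By Lemma 3.2 both groups have
$r=\{2,4,6,8\}$, so the two ideals have the same Poincar\'e series and are
equal. Hence $\al_{15}$ is non--zero on $Spin(9)$, and so on $Spin(11)$. There
it equals $\pm z_{15}$, and $\cP^1z_{15}=z_{19}$ by (3.4).

It follows that $\cP^1\al_{15}=\pm\al_{19}$ in $E_8$, and that $\al_{19}$ is
non--zero on $E_7$. Replacing $\al_3$ by $-\al_3$ at the outset changes the sign
of $\al_{19}$ but not that of $\al_{15}$. So we may assume
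$\cP^1\al_{15}=\al_{19}$. Then (4.5) and (4.6) give
$\phi(\cP^1\al_{35})=\phi(\al_{39})\neq0$, whence $\cP^1\al_{35}=\al_{39}$.

\medskip\noindent\textsl{Step 4: conclusion.} By (4.5) and (4.6), $\al_{27}$ and
$\al_{35}$ are also non--zero on $E_7$. In $E_6$ choose any non--zero
$\al_9,\al_{17}\in\cT$. All generators are now named, and the formulae for $E_8$
restrict to the subgroups. We have $\cP^3\al_3=0$ and $\cP^1\al_7=0$. Every
other unlisted value of $\delta,\cP^1,\cP^3$ lies in a zero group. For $k\ge9$,
$\cP^k$ vanishes on $\cT$ by instability and degree. The Adem relations
\[
\cP^1\cP^{k-1}=k\cP^k,\qquad \cP^6=-\cP^3\cP^3+\cP^5\cP^1
\]
leave only $\cP^2\al_{11}=-\al_{19}$ and $\cP^6\al_{15}=-\al_{39}$. This proves
(1.2), and also (1.5) except for its first line.

\head{4.3. The case $p=2$.} On $S$ and $M$, hence on $\cT$ and $A$, the $\cP^k$
satisfy the same Adem relations as the $Sq^k$. In all five groups define the
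primitive classes
\begin{gather*}
\al_5=\cP^1\al_3,\qquad \al_9=\cP^2\al_5,\qquad \al_{17}=\cP^4\al_9,\\
x_6=\delta\al_5=\al_3^2,\qquad x_{10}=\delta\al_9=\al_5^2,\qquad
x_{18}=\delta\al_{17}=\al_9^2 .
\end{gather*}

\noindent\textsl{Step 1: $\al_{17}$ and $\al_{15}$.} Let $G=E_6,E_7$ or $E_8$.
Restriction to $SU(6)$ shows that $\al_9\ne0$. Lemma 3.3 applies to
$\cP^2\cP^1\theta_2$ and $\cP^4\cP^2\cP^1\theta_2$, and $\cT^7=\cT^{33}=0$ by
(3.2). Since $\al_9\notin\cP^1\cT^7$, the lemma gives $\al_{17}\ne0$. Since
$\cP^8\al_{17}=0$, it then gives $\al_{17}=\cP^1\al_{15}$, where $\al_{15}$ is
the non--zero element of $\cT^{15}$. In particular $\al_{15}$ is compatible with
the restrictions from $E_8$ down to $E_6$.

\medskip\noindent\textsl{Step 2: the groups $G_2,F_4,E_6$.} By (3.2), $A$ is
generated by $x_6$. As $A^{10}=0$, we have $x_6^2=\cP^1\cP^2x_6=0$. So the
replacement is $6\to3$, which gives the degrees in (1.1). Lemma 3.4 applies, and
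$\rho=x_6\ot\al_5$ since this is the only non--zero element of its degree. Part
ii) gives
\begin{equation}
\phi(\al_{15})=\cP^2\rho=x_6\ot\al_9\quad\text{in }E_6 .
\end{equation}

\noindent\textsl{Step 3: the group $E_8$.} By Step 1 the replacements $20\to5$
and $18\to9$ occur. So $x_6,x_{10},x_{18}$ are indecomposable in $A$, by Lemma
3.2 i). The height of $x_6$ is $4$ or $8$, and
$r(E_8,2)\subset\{2,3,5,8,9,12,14,15,24,30\}$. Using these degrees, instability,
and the fact that the $\cP^{2^i}$ generate, we get
\[
\cP\al_3=\al_3+\al_5,\quad \cP\al_5=\al_5+\al_9,\quad
\cP\al_9=\al_9+\al_{17},\quad \cP\al_{17}=\al_{17}.
\]
The total square is $Sq=(1+\delta)\cP$, and $\cP(a^2)=(Sq\,a)^2$. Hence
\begin{equation}
\cP x_6=x_6+x_{10}+x_6^2,\qquad \cP x_{10}=x_{10}+x_6^2+x_{18}+x_{10}^2 .
\end{equation}
Also $\al_{17}^2=\delta\cP^8\al_{17}=0$, and so
$x_{18}^2=\cP^1(\al_{17}^2)=0$.

By Lemma 2.2 and (4.7),
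\[
\phi(\al_{15})=x_6\ot\al_9+a\,x_{10}\ot\al_5+b\,x_6^2\ot\al_3,\qquad
a,b\in\F_2 .
\]
Thus $\phi(\delta\al_{15})=x_6\ot x_{10}+a\,x_{10}\ot x_6$. As $A^{16}$ is
spanned by $x_6x_{10}$, we get $\delta\al_{15}=x_6x_{10}$ and $a=1$. Next,
$0=\phi(\al_{17})=\cP^1\phi(\al_{15})=(a+b)\,x_6^2\ot\al_5$, so $b=1$. This is
(1.4).

Put $\al_{23}=\cP^4\al_{15}$, $\al_{27}=\cP^6\al_{15}$ and
$\al_{29}=\cP^7\al_{15}$. The part of $\cP\phi(\al_{15})$ in $A\ot\al_{17}$ is
$\cP x_6\ot\al_{17}$. By (4.8) the coproducts of $\al_{23},\al_{27},\al_{29}$
therefore contain, respectively, the terms
\begin{equation}
x_6\ot\al_{17},\qquad x_{10}\ot\al_{17},\qquad x_6^2\ot\al_{17}.
\end{equation}
So the three classes are non--zero. Hence $12$ and $15$ belong to $r(E_8,2)$,
and the remaining replacements are $24\to3$ and $30\to15$.

By Lemma 3.2 i), $x_{30}:=\delta\al_{29}+x_6^2x_{18}$ is indecomposable in $A$.
It differs from a generator of height $2$ by a combination of $x_6^5$,
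$x_{10}^3$ and $x_6^2x_{18}$. These have square zero, so $x_{30}^2=0$. Thus $A$
is a quotient of the truncated algebra in (1.1), and equals it by dimension.

The remaining reduced powers follow from
\[
\cP^2\cP^4=\cP^6+\cP^5\cP^1,\qquad \cP^1\cP^6=\cP^7,\qquad \cP^1\cP^2=\cP^3 .
\]
Finally $\delta\al_3\in A^4=0$. As $\cT^{21}=\cT^{25}=0$, (4.2) and (4.8) give
\[
\delta\al_{23}=\cP^4(x_6x_{10})=x_6x_{18}+x_6^4,\qquad
\delta\al_{27}=\cP^6(x_6x_{10})=x_{10}x_{18}.
\]

\noindent\textsl{Step 4: restriction.} In $E_7$ the replacements $10\to5$ and
$18\to9$ occur by Step 1, so $x_6,x_{10},x_{18}$ are non--zero and generate $A$.
By (4.9), $\al_{23}$ is non--zero on $E_7$ and $E_6$, and $\al_{27}$ is
non--zero on $E_7$. In particular $12\in r(E_7,2)$, so the third replacement for
$E_7$ is $6\to3$.

Suppose that $\al_{23}$ vanished on $F_4$. Then the surjection from the ring $S$
of $E_6$ to that of $F_4$ would carry every generator of $I$ into the ideal
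$\langle\theta_2,\theta_3,\theta_8\rangle$ of $F_4$. The quotient of a
polynomial ring in four variables by this ideal would be finite, which is
impossible. So $\al_{23}=\cP^4\al_{15}$, and with it $\al_{15}$, is non--zero on
$F_4$.

Thus all generators in (1.1) are restrictions from $E_8$, and the absent ones
restrict into zero groups. The formulae of Step 3 now give (1.1) and (1.4) for
every $G$. This completes the proof of Theorem 1.\hfill$\square$

\head{4.4. The classes $\al_9,\al_{17}$ for $(E_6,3)$.} Only the first line of
(1.5) remains. By Lemma 2.2, $\phi(\al_9)=0$ and $\phi(\al_{17})$ is a multiple
of $x_8\ot\al_9$. As we may rescale $\al_{17}$, it suffices to show that
$\phi(\cT^{17})\ne0$.

Take an integral Weyl invariant of polynomial degree $5$ that is not divisible
by $3$, and let $\theta_5$ be its reduction. Rationally the invariant comes from
$BG$, so $D\theta_5=0$ and $\theta_5\in I$. If $\sigma\theta_5=0$, Lemma 2.1 ii)
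gives $\theta_5=\omega\theta_2^2$ with $\omega\in S^2$. Then $D\omega=0$, so
$\omega\in I$ and $\omega=0$, which is false. Hence $\theta_2$,
$\theta_4=\cP^1\theta_2$ and $\theta_5$ are among a set of minimal generators of
$I$, and $D$ kills all three.

The ideal $K=\langle\theta_2,\theta_4\rangle$ is stable under $\cP^1$ and
$\cP^2$, since $\cP^1\theta_4=2\theta_2^3$. As $\cT^{13}=\cT^{21}=0$, Lemma 2.1
ii) puts $\cP^1\theta_5$ and $\cP^3\theta_5$ in $I^2$. By degree,
$\cP^1\theta_5\in K$ and
\begin{equation}
\cP^3\theta_5=f\theta_5+g\theta_2+h\theta_4,\qquad f,g,h\in I .
\end{equation}
If $\sigma f=0$, then $f\equiv\omega\theta_5\bmod K$ with $\omega\in S^2$, and
\[
\theta_5^3=\cP^2\cP^3\theta_5\equiv\cP^2(\omega\theta_5^2)\equiv0\mod K .
\]
This contradicts regularity. So $\sigma f=\pm\al_{11}$, and
$\phi(\sigma f)\ne0$.

Apply $D$ to (4.10), and then the natural map
$J^2=\Gamma\ot_SI^2\to A\ot\Sym^2\cT$. Since $\sigma h\in\cT^{13}=0$, Lemma 2.2
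i) gives
\[
\phi(\sigma f)\cdot(1\ot\sigma\theta_5)+\phi(\sigma g)\cdot(1\ot\al_3)=0
\quad\text{in }A\ot\Sym^2\cT .
\]
The first term is non--zero, so $\phi(\sigma g)\ne0$, where
$\sigma g\in\cT^{17}$. This completes the proof of Theorem 2.\hfill$\square$

\section{Proof of Lemma 3.4}

\noindent\textbf{5.1. The element $\rho$.} Choose $m\in M$ with $\chi^*m=x$. By
(3.5) and Lemma 3.1, $M$ agrees with $R$ below degree $2p+2$, and
$M^{2p+2}=R^{2p+2}\oplus\F_pm$. Take $y\in\Gamma$ restricting to $m$ on
$F\times*$. Its restriction to $F\times F$ is $m\ot1+c(1\ot m)$ modulo $R\ot R$,
for some $c\in\F_p$. Since $R\ot R$ lies in the image of $\Gamma$, we can adjust
$y$ to remove the term in $R\ot R$. The diagonal $F\to X$ factors through $BT$,
so $(1+c)m\in R$ and $c=-1$. Thus
\begin{equation}
y|_{F\times F}=m\ot1-1\ot m .
\end{equation}

Suppose that $\cP^kx=0$, that is, $\cP^km\in S^+M$. Applying Lemma 2.1 iii) to
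$\cP^ky$ gives $b_k\in S$ with $\psi^*b_k=\cP^km$. By (5.1),
\[
\eta_k:=\cP^ky-Db_k\in J .
\]
This applies to $k=1$, since $A^{4p}=0$ by (3.5). It applies to $k=p+1$, since
$A^{2p(p+1)}=0$. Define
\[
\rho=\Sigma\eta_{p+1}=\Sigma(y^p-Db_{p+1})\in A\ot\cT .
\]

\noindent\textbf{5.2. The reduced powers.} If $\cP^px=0$, then $b_p$ and
$\eta_p$ are also defined. In that case we take $b_{p+1}=\cP^1b_p$, which is
allowed because $\cP^1\cP^p=\cP^{p+1}$ on $M$ and $\Gamma$. Then
$\rho=\cP^1\Sigma\eta_p$, which is iii).

Put $\theta=b_1^p-\cP^pb_{p+1}$. The identity $\cP^p(a^p)=(\cP^1a)^p$, applied
to $m$ and to $y$, shows that $\theta\in I$ and that
\[
\cP^p\eta_{p+1}=\eta_1^p+D\theta .
\]
Lemma 2.2 i) now gives $\cP^p\rho=\phi(\sigma\theta)$, which is ii).

\head{5.3. The Bockstein.} Choose integral lifts of $y$, $m$ and $b=b_{p+1}$,
and denote them by the same letters. Then $m^p=\psi^*b+pg$ for an integral class
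$g$ on $F$. Write $m_1=m\ot1$ and $m_2=1\ot m$, and likewise $g_1,g_2$. Put
\[
C(u,v)=\frac{(u+v)^p-u^p-v^p}{p}\in\mathbb Z[u,v].
\]
By (5.1), $y$ restricts to $m_1-m_2$ modulo $p$. So $y^p$ restricts to
$(m_1-m_2)^p$ modulo $p^2$. Hence $y^p-Db$ restricts to $pz$, where
\[
z\equiv-C(m_1-m_2,\,m_2)+g_1-g_2\mod p .
\]
Now reduce modulo $p$ and pull back to $G\times G$. Since $x$ is primitive,
$q^*m_1=\mu^*x=x\ot1+1\ot x$, while $q^*m_2=1\ot x$. Both $g_1$ and $g_2$ pull
back to zero, because $\chi^*g\in A^{2p(p+1)}=0$. Lemma 2.2 ii) gives
\[
\delta\rho=\pm\,C(x\ot1,\,1\ot x).
\]
Changing the sign of $\rho$ if necessary, which affects neither ii) nor iii), we
obtain i).\hfill$\square$

\begin{thebibliography}{KLN}

\bibitem[Ad]{Ad} J. F. Adams, Lectures on exceptional Lie groups, University of
Chicago Press, 1996.

\bibitem[Ar]{Ar} S. Araki, Differential Hopf algebras and the cohomology mod 3
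of the compact exceptional groups $E_7$ and $E_8$, Ann. of Math. 73 (1961),
404--436.

\bibitem[AS]{AS} S. Araki and Y. Shikata, Cohomology mod 2 of the compact
exceptional group $E_8$, Proc. Japan Acad. 37 (1961), 619--622.

\bibitem[B1]{B1} A. Borel, Sur la cohomologie des espaces fibr\'es principaux et
des espaces homog\`enes de groupes de Lie compacts, Ann. of Math. 57 (1953),
115--207.

\bibitem[B2]{B2} A. Borel, Sur l'homologie et la cohomologie des groupes de Lie
compacts connexes, Amer. J. Math. 76 (1954), 273--342.

\bibitem[Bo]{Bo} R. Bott, An application of the Morse theory to the topology of
Lie groups, Bull. Soc. Math. France 84 (1956), 251--281.

\bibitem[DZ]{DZ} H. Duan and X. Zhao, Schubert calculus and the Hopf algebra
structures of exceptional Lie groups, arXiv:0903.4501. Our references are to the
arXiv text; the paper appeared in Forum Math. 26 (2014).

\bibitem[IKT]{IKT} K. Ishitoya, A. Kono and H. Toda, Hopf algebra structure of
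mod 2 cohomology of simple Lie groups, Publ. RIMS Kyoto Univ. 12 (1976),
141--167.

\bibitem[K]{K} V. G. Kac, Torsion in cohomology of compact Lie groups and Chow
rings of reductive algebraic groups, Invent. Math. 80 (1985), 69--79.

\bibitem[Ka1]{Ka1} R. Kane, On loop spaces without $p$ torsion, Pacific J. Math.
60 (1975), 189--201.

\bibitem[Ka2]{Ka2} R. Kane, Torsion in homotopy associative $H$--spaces,
Illinois J. Math. 20 (1976), 476--485.

\bibitem[Ko1]{Ko1} A. Kono, Hopf algebra structure of simple Lie groups, J.
Math. Kyoto Univ. 17 (1977), 259--298.

\bibitem[Ko2]{Ko2} A. Kono, On the cohomology mod 2 of $E_8$, J. Math. Kyoto
Univ. 24 (1984), 275--280.

\bibitem[KLN]{KLN} A. Kono, J. P. Lin and O. Nishimura, Characterization of the
mod 3 cohomology of $E_7$, Proc. Amer. Math. Soc. 131 (2003), 3289--3295.

\bibitem[KM1]{KM1} A. Kono and M. Mimura, Cohomology operations and the Hopf
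algebra structures of the compact, exceptional Lie groups $E_7$ and $E_8$, Proc.
London Math. Soc. 35 (1977), 345--358.

\bibitem[KM2]{KM2} A. Kono and M. Mimura, Cohomology mod 3 of the classifying
space of the Lie group $E_6$, Math. Scand. 46 (1980), 223--235.

\bibitem[MT]{MT} M. Mimura and H. Toda, Topology of Lie groups I, II, Transl.
Math. Monographs 91, Amer. Math. Soc., 1991.

\bibitem[Th]{Th} E. Thomas, Exceptional Lie groups and Steenrod squares,
Michigan Math. J. 11 (1964), 151--156.

\bibitem[V]{V} W. V. Vasconcelos, Ideals generated by $R$--sequences, J. Algebra
6 (1967), 309--316.

\bibitem[Y]{Y} I. Yokota, Exceptional Lie groups, arXiv:0902.0431.

\bibitem[Z]{Z} A. Zabrodsky, Implications in the cohomology of $H$--spaces,
Illinois J. Math. 14 (1970), 363--375.

\end{thebibliography}

\end{document}
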